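\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}

\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\bra}[1]{\left\langle#1\right|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\E}{\mathcal{E}}

\title{\textbf{Mirror Geometry of Mixed Two-Qudit Entanglement}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The correlation tensor of an entangled pure two-qubit state contains a roto-reflection and therefore has a fixed handedness. We determine how much of this rule holds for mixed states of two $d$-level systems. The handedness is measured by a signed correlation volume $V$, equal to $1$ on maximally entangled states. For every pure state of full Schmidt rank, we find the exact amount of noise needed to reverse it. For all states in all dimensions, we prove $V>-e^2\,4^{-d}$. For every $d\geq30$, we prove that the range of $V$ is exactly $[-(d-1)^{2d-2}/(2d-1)^{2d-1},\,1]$ and that the minimizing state is unique up to local unitaries. In these dimensions this also identifies the quantum channel of minimal determinant, which Wolf and Cirac proved to be indivisible and computed for a qubit.
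\end{abstract}

\section{Introduction}

Suppose that a glove inspector is transferred to a quantum laboratory and keeps his old routine. Whenever a pair of qubits arrives, he lays a right-handed frame on Bob's Bloch sphere, looks up the correlated directions on Alice's, and records which hand they fit.

While the pairs are pure and entangled, the job is dull: every glove is a left one. Then the source becomes noisy, and right gloves begin to appear. They are all suspiciously small. None has more than one twenty-seventh of the volume of a full-sized left glove. When the laboratory moves on to $d$-level systems, the inspector needs a new rule. How large can a glove of the wrong hand be?

For qubits, this asymmetry can be seen in the tetrahedron of allowed correlations, in paired Bloch-sphere axes, and in the chirality of steering ellipsoids \cite{horodecki1996,gamel2016,milne2014}. In particular, Milne et al.\ showed that all entangled two-qubit states have the same chirality \cite{milne2014}. In higher dimensions, the unsigned correlation volume has been studied under the name of obesity \cite{rosario2023}. Related work on channels constrains their determinants under Markovian evolution, their eigenvalues, and their factorizations \cite{caro2021,vomende2025,vomende2024}.

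Our question comes from two papers. Filatov and Auzinsh \cite{filatov2026} showed that the correlation tensor of an entangled pure two-qubit state is a contraction times a roto-reflection. They interpreted the reflection as a balance imposed by positivity and asked whether this balance extends beyond pure states. Grosse-Holz subsequently proved that the picture parametrizes the pure two-qubit states smoothly, leaving mixed states open \cite{grosseholz2026}.

Wolf and Cirac \cite{wolf2008} met the same asymmetry in the determinant of a quantum channel. They proved that a channel of minimal determinant cannot be a composition of two non-unitary channels, and found the minimum $-1/27$ for a qubit. For general $d$, their results place the minimum between $-1$ and $-(d+1)^{1-d^2}$. We know of no earlier determination of its value for any $d>2$, or of its rate of decay.

The two questions concern a single quantity, the signed correlation volume $V$. We first extend the pure-state mirror to every dimension and find its exact tolerance to noise. We then prove our main result: for $d\geq30$, every two-qudit state obeys the sharp bounds
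\begin{equation}
    -v_d\leq V\leq1,
    \qquad
    v_d=\frac{(d-1)^{2d-2}}{(2d-1)^{2d-1}}.
    \label{eq:main}
\end{equation}
At $d=2$ the formula gives the known $1/27$. For $3\leq d\leq29$ we confine the minimum between $-e^24^{-d}$ and $-v_d$, but do not determine it.

\section{Bloch decomposition and signed correlation volume}

Let $\sigma_0=I$, and let $\sigma_1,\dots,\sigma_{d^2-1}$ be the generalized Gell-Mann matrices, normalized by $\Tr(\sigma_\alpha\sigma_\beta)=d\,\delta_{\alpha\beta}$. A state $\rho$ on $\mathbb C^d\otimes\mathbb C^d$ has the Bloch matrix
\begin{equation}
    R_{\alpha\beta}=\Tr(\rho\,\sigma_\alpha\otimes\sigma_\beta),
    \qquad
    R=\begin{pmatrix}1&\bm b^T\\ \bm a&T\end{pmatrix}.
\end{equation}
Removing the product of the local vectors gives the connected tensor $Q=T-\bm a\bm b^T$, with $\det Q=\det R$.

Transposition changes the sign of the $d(d-1)/2$ imaginary Gell-Mann matrices and fixes the others. Call this reflection of Bloch space $O_0$. For qubits, $O_0=\diag(1,-1,1)$. We measure handedness relative to this mirror and define
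\begin{equation}
    V(\rho)=\det O_0\,\det Q=(-1)^{d(d-1)/2}\det R.
\end{equation}
A state with $V<0$ will be called \emph{reversed}.

The tensors $T$ and $Q$ coincide when either marginal is maximally mixed, and we will see that they contain the same mirror for pure states. In general the subtraction matters. Mixing $(\ket{00}+\ket{11})/\sqrt2$, with weight $p>0$, and $\ket{01}$ gives an entangled state with $T=\diag(p,-p,2p-1)$ and $Q=\diag(p,-p,p^2)$. Only $Q$ keeps its handedness throughout this family.

It is useful to read the Bloch matrix as a map on operators. Put $\ket{\Phi^+}=d^{-1/2}\sum_a\ket{aa}$ and $\Ad_K(X)=KXK^\dagger$. Every state determines a completely positive map $\E$ through
\begin{equation}
    \rho=\sum_j(K_j\otimes I)\ket{\Phi^+}\bra{\Phi^+}(K_j\otimes I)^\dagger,
    \qquad
    \E=\sum_j\Ad_{K_j}.
\end{equation}
Since $\Tr(\rho\,X\otimes Y)=\Tr[X\E(Y^T)]/d$, the matrix $R$ represents transposition followed by $\E$. Hence
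\begin{equation}
    V(\rho)=\det\E,
    \qquad
    \E(I)=d\rho_A,
    \qquad
    \E^*(I)=d\rho_B^T.
    \label{eq:dictionary}
\end{equation}
Adjoints of maps refer to the Hilbert--Schmidt inner product. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm of either a matrix or a map, and $E_{ab}=\ket a\bra b$.

Two standard facts will be used repeatedly. First, $\det\Ad_K=|\det K|^{2d}$. Second, the $K_j$ may be mixed by a unitary matrix without changing $\E$. Any combination $\sum_jc_jK_j$ with $\sum_j|c_j|^2=1$ therefore belongs to some Kraus family, and we call it a Kraus operator of $\E$.

\section{Pure states: from transposition to the mirror}

Take a Schmidt state of full rank,
\begin{equation}
    \ket\psi=\sum_{a=1}^d\sqrt{\lambda_a}\ket{aa},
    \qquad
    0<\lambda_1\leq\dots\leq\lambda_d.
    \label{eq:schmidt}
\end{equation}
Its map is $\Ad_K$ with $K=\diag(\sqrt{d\lambda_a})$. This map is self-adjoint, with positive eigenvalues $d\sqrt{\lambda_a\lambda_b}$. Thus
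\begin{equation}
    R=\begin{pmatrix}1&\bm a^T\\ \bm a&S\end{pmatrix}
    \begin{pmatrix}1&0\\0&O_0\end{pmatrix},
\end{equation}
where the first factor is positive definite. Its block $S$ and its Schur complement $S-\bm a\bm a^T$ are then positive definite too, so
\begin{equation}
    T=SO_0,
    \qquad
    Q=(S-\bm a\bm a^T)O_0
\end{equation}
are polar decompositions.

Local unitaries act on Bloch space by proper rotations $R_A$ and $R_B$. For every pure state of full Schmidt rank, $T$ and $Q$ therefore share the orthogonal factor $O=R_AO_0R_B^T$. At $d=2$ this is the roto-reflection of Ref.~\cite{filatov2026}. The volume is $V=G^{d^2}$, where $G=d(\lambda_1\cdots\lambda_d)^{1/d}$ is the $G$-concurrence \cite{gour2005}. It vanishes at lower Schmidt rank, so no pure state is reversed.

\section{Noisy states: breaking the mirror}

Now mix the state~\eqref{eq:schmidt} with a noise state $\tau$:
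\begin{equation}
    \rho=\frac{\ket\psi\bra\psi+s\tau}{1+s},
    \qquad s\geq0.
    \label{eq:noisy}
\end{equation}
Consider first $\tau=\frac12(\ket{12}\bra{12}+\ket{21}\bra{21})$, which anticorrelates the two weakest Schmidt levels. On the span of $E_{11}$ and $E_{22}$, the map $(1+s)\E/d$ has the matrix
\[
    \begin{pmatrix}\lambda_1&s/2\\ s/2&\lambda_2\end{pmatrix}.
\]
Every other $E_{ab}$ remains an eigenvector with a positive eigenvalue. The volume therefore changes sign at $s=2\sqrt{\lambda_1\lambda_2}$.

No other noise acts sooner. For arbitrary $\tau$, write $(1+s)\E=\Ad_{K^{1/2}}(1+M)\Ad_{K^{1/2}}$. Let $X$ be Hermitian with $\|X\|_2=1$, and put $Y=K^{-1/2}XK^{-1/2}$. Denote by $\pi(Y)$ the product of the two largest singular values of $Y$. This is the operator norm of $\wedge^2Y$, so it is submultiplicative, and $\pi(X)\leq1/2$. A negative eigenvalue of $Y\otimes Y^T$ is a product of two different eigenvalues of $Y$. Consequently,
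\begin{equation}
    \Tr[XM(X)]=sd\,\Tr(\tau\,Y\otimes Y^T)
    \geq-sd\,\pi(Y)
    \geq-\frac{s}{2\sqrt{\lambda_1\lambda_2}}.
\end{equation}
Below the threshold, all real eigenvalues of $1+M$ are thus positive. The remaining eigenvalues come in conjugate pairs. We have proved, in every dimension,
\begin{equation}
    V(\rho)>0\ \text{ for every noise state }\tau
    \quad\Longleftrightarrow\quad
    s<2\sqrt{\lambda_1\lambda_2}.
    \label{eq:threshold}
\end{equation}
For qubits the threshold is the concurrence.

The same noise suggests a candidate for the largest reversed volume. Let $\E_p$ be the channel with Kraus operators
\begin{equation}
    \diag(\sqrt p,\sqrt p,1,\dots,1),
    \qquad
    \sqrt{1-p}\,E_{12},
    \qquad
    \sqrt{1-p}\,E_{21}.
    \label{eq:candidate}
\end{equation}
Its eigenvalues are $2p-1$ once, $p$ twice, $\sqrt p$ with multiplicity $4(d-2)$, and $1$ otherwise. Hence $\det\E_p=(2p-1)p^{2d-2}$, which reaches $-v_d$ at
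\begin{equation}
    p_*=\frac{d-1}{2d-1}.
\end{equation}
Call the corresponding state $\rho_*$. As $p$ runs from $p_*$ to $1$, the volume takes every value in $[-v_d,1]$. For later use, note that
\begin{equation}
    v_d=\frac{4^{1-d}}{2d-1}\left(1+\frac1{2d-2}\right)^{-(2d-2)}
    >\frac{4^{1-d}}{e(2d-1)}.
    \label{eq:vd}
\end{equation}

\section{Mixed states: bounding the reversed volume}
\label{sec:all}

The volume attains its extrema on the compact set of states, and both are nonzero. At either extremum $\rho_A$ is invertible, since otherwise $\E$ is not surjective. Following the filtering method of Ref.~\cite{verstraete2003}, apply $(d\rho_A)^{-1/2}$ on Alice's side. This produces a normalized state and multiplies $V$ by $\det(d\rho_A)^{-d}$, which exceeds $1$ unless $\rho_A=I/d$. The same applies to Bob. Every extremal state therefore satisfies
\begin{equation}
    \E(I)=\E^*(I)=I.
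    \label{eq:unital}
\end{equation}
In particular $V\leq1$, because a channel has spectral radius one \cite{wolf2008}. From now on, $\E$ denotes a minimizer, so that $V\leq-v_d$.

\paragraph{A negative eigenvalue needs two levels.}
Let $N$ be a positive map with $N(X)=-\mu X$, where $\mu>0$ and $X\neq0$ is Hermitian. Write $t=N(I)$, with eigenvalues $t_1\geq t_2\geq\cdots$. Positivity forces $X$ to be indefinite. Let $\alpha>0$ and $-\beta<0$ be its extreme eigenvalues. Applying $N$ to $-\beta I\leq X\leq\alpha I$ gives
\[
    -\alpha t\leq\mu X\leq\beta t.
\]
Compress this to the span of two extreme eigenvectors, obtaining $X'=\diag(\alpha,-\beta)$ and $t'$. For $t_\epsilon=t'+\epsilon I$ with $\epsilon>0$, the matrix $\mu\,t_\epsilon^{-1/2}X't_\epsilon^{-1/2}$ has one eigenvalue in $(0,\beta]$ and one in $[-\alpha,0)$. Taking its determinant gives $\mu^2\leq\det t_\epsilon$. Letting $\epsilon\to0$ and using eigenvalue interlacing, we obtain
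\begin{equation}
    \mu^2\leq t_1t_2.
    \label{eq:twolevels}
\end{equation}

Now let $K=K_0$ be any Kraus operator of $\E$, with singular values $k_1\leq\dots\leq k_d\leq1$. If it is invertible, we can factor it out, as in the rank-two argument of Ref.~\cite{wolf2008}:
\begin{equation}
    \E=\Ad_K(1+N),
    \qquad
    N=\sum_{j\geq1}\Ad_{A_j},
    \qquad
    A_j=K^{-1}K_j.
    \label{eq:factor}
\end{equation}
By Eq.~\eqref{eq:unital}, $t=(K^\dagger K)^{-1}-I$, so $t_a=k_a^{-2}-1$. Since $V<0$, the map $N$ has a real eigenvalue below $-1$. Equation~\eqref{eq:twolevels} gives $t_1t_2>1$, and therefore
\begin{equation}
    k_1^2+k_2^2\leq1.
    \label{eq:balance}
\end{equation}
This holds trivially for singular $K$ as well.

\paragraph{The cost in volume.}
Choose mutually orthogonal Kraus operators, with squared norms $\ell_0\geq\ell_1\geq\cdots$ summing to $d$. Let $\ket a$ be the right singular vectors of $K_0$. The Gram matrices
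\[
    (\omega_a)_{ij}=\bra aK_i^\dagger K_j\ket a
\]
are positive semidefinite and have trace one. They satisfy $(\omega_a)_{00}=k_a^2$ and $\sum_a\omega_a=\diag(\ell_j)$. Hence
\begin{equation}
    g_{ab}:=\|\E(E_{ab})\|_2^2=\Tr(\omega_a\omega_b)\leq1,
    \qquad
    \gamma_a:=\sum_bg_{ab}\leq\ell_0k_a^2+\ell_1(1-k_a^2).
    \label{eq:rows}
\end{equation}
Equation~\eqref{eq:balance} implies $\gamma_1+\gamma_2\leq\ell_0+\ell_1\leq d$. Hadamard's inequality bounds a determinant by the product of its column lengths, so
\begin{equation}
    V^2\leq\prod_{a,b}g_{ab}.
    \label{eq:hadamard}
\end{equation}

Keep only the $4d-4$ factors with $a\leq2$ or $b\leq2$, and double the four with $a,b\leq2$. The resulting numbers sum to $2(\gamma_1+\gamma_2)\leq2d$. The arithmetic--geometric mean inequality gives $16V^2\leq[d/(2d-2)]^{4d-4}$. Thus every state in every dimension $d\geq2$ obeys
\begin{equation}
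    V\geq-\left(\frac d{d-1}\right)^{2d-2}4^{-d}>-e^2\,4^{-d}.
    \label{eq:universal}
\end{equation}
By Eq.~\eqref{eq:vd}, the exponential rate is optimal.

\paragraph{A Kraus operator with large determinant.}
The same estimates control $q=|\det K_0|^2$. Put $u=\ell_0/d$ and $\kappa=\ell_1/\ell_0$. For numbers $z_a\in[0,1]$,
\[
    \prod_a[(1-\kappa)z_a+\kappa]\leq(1-\kappa)\prod_az_a+\kappa.
\]
For two factors the difference is $\kappa(1-\kappa)(1-z_1)(1-z_2)$, and induction gives the rest. Applying the arithmetic--geometric mean inequality to each row of Eq.~\eqref{eq:hadamard}, we find
\[
    |V|^{2/d}\leq\prod_a\frac{\gamma_a}d
    \leq u^d(q+\kappa)
    \leq u^dq+u^{d-1}(1-u).
\]
Equation~\eqref{eq:balance} gives $u\leq1-1/d$, and both terms increase with $u$ in this range. Therefore $|V|^{2/d}\leq e^{-1}[q+1/(d-1)]$. For $d\geq30$, Eq.~\eqref{eq:vd} gives $|V|^{2/d}>\frac1{16}(ed/2)^{-2/d}>0.048$. It follows that
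\begin{equation}
    |\det K_0|^2>0.048\,e-\frac1{29}>\frac1{11}.
    \label{eq:apriori}
\end{equation}

\section{Spectrum, sharpness, and uniqueness}

For the channel~\eqref{eq:candidate}, factoring out the diagonal Kraus operator leaves a map $N$ with just two nonzero eigenvalues, $\pm\mu$. To prove optimality, we must limit what further eigenvalues can contribute. We do this by an estimate independent of $d$, and then compare the possible gain with its cost in $|\det K|^{2d}$.

\paragraph{The remaining eigenvalues.}
Consider any map $N=\sum_j\Ad_{A_j}$ with
\begin{equation}
    \Tr A_j=0,
    \qquad
    \theta=\sum_j\|A_j\|_2^2,
\end{equation}
whose smallest real eigenvalue is $-\mu<-1$. Since $\theta=\Tr N(I)$, Eq.~\eqref{eq:twolevels} gives $\theta\geq2\mu$. Set $\Delta=\theta^2-4\mu^2$. We will show that
\begin{align}
    |\det(1+N)|&\leq(\mu^2-1)\,e^{\mu^2+\Delta/2}
    &&\text{always},
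    \label{eq:far}\\
    |\det(1+N)|&\leq(\mu^2-1)\,e^{3\Delta/2}
    &&\text{if }\Delta\leq\mu^2\text{ and }\mu\leq1.27.
    \label{eq:near}
\end{align}

We may assume that
\begin{equation}
    \sum_jA_jA_j^\dagger=\sum_jA_j^\dagger A_j.
    \label{eq:balanced}
\end{equation}
This is the norm-minimization argument of Kempf and Ness \cite{kempf1979}. Minimize $\theta$ over the closure of the set of tuples simultaneously similar to $(A_j)$. The traces of the $A_j$ and the characteristic polynomial of $N$ are constant on this closure. At the minimum, differentiation along $e^{\epsilon Z}A_je^{-\epsilon Z}$, with $Z$ Hermitian, gives Eq.~\eqref{eq:balanced}. Lowering $\theta$ preserves the hypotheses and strengthens both conclusions.

The spectral radius $r\geq\mu$ of the positive map $N$ is an eigenvalue \cite{evans1978}. Remove one copy each of $r$ and $-\mu$, and denote the other eigenvalues by $\nu=x+iy$. All eigenvalues sum to $\sum_j|\Tr A_j|^2=0$, so $\sum_\nu x=\mu-r$. Using $(1+r)e^{\mu-r}\leq1+\mu$, we get
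\begin{equation}
    |\det(1+N)|\leq(\mu^2-1)\prod_\nu|1+\nu|\,e^{-x}.
    \label{eq:product}
\end{equation}
Schur's inequalities, obtained by unitary triangularization, give
\begin{equation}
    2\mu^2+\sum_\nu|\nu|^2\leq\|N\|_2^2\leq\theta^2,
    \qquad
    \sum_\nu y^2\leq\left\|\frac{N-N^*}2\right\|_2^2.
    \label{eq:schur}
\end{equation}
Since $|1+\nu|^2\leq e^{2x+|\nu|^2}$, the first of these proves Eq.~\eqref{eq:far}. For Eq.~\eqref{eq:near}, assume $\Delta\leq\mu^2$ and $\mu\leq1.27$ in the next two steps.

\paragraph{The imaginary parts are small.}
Choose a Hermitian eigenvector $X$ for $-\mu$ with $\|X\|_2=1$, and a basis in which $X=\diag(\xi_a)$. As in Ref.~\cite{vomende2025}, we pass to the transition weights in this basis,
\[
    P_{ab}=\sum_j|(A_j)_{ab}|^2,
    \qquad
    \sum_{a,b}P_{ab}=\theta.
\]
For each unordered pair of distinct levels, put $w_{ab}=P_{ab}+P_{ba}$ and $f_{ab}=|P_{ab}-P_{ba}|$. If $X_\pm$ are the positive and negative parts of $X$, the Cauchy--Schwarz inequality gives
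\[
    \mu=-\sum_{a,b}P_{ab}\xi_a\xi_b
    \leq\sum_{\xi_a>0>\xi_b}w_{ab}|\xi_a\xi_b|
    \leq\Big(\sum_{a<b}w_{ab}^2\Big)^{1/2}\|X_+\|_2\|X_-\|_2.
\]
As $\|X_+\|_2\|X_-\|_2\leq1/2$,
\begin{equation}
    \sum_{a<b}w_{ab}^2\geq4\mu^2.
    \label{eq:weights}
\end{equation}
Label the levels so that $w_{12}$ is largest, and set $\eta=\theta-w_{12}$. Then $w_{12}\theta\geq4\mu^2$, so $\eta\theta\leq\Delta$. Since $\theta^2\geq5\Delta$, this gives $\eta^2\leq\Delta/5$.

Equation~\eqref{eq:balanced} says that $\sum_b(P_{ab}-P_{ba})=0$ for each $a$. Each $f_{ab}$ is therefore at most the sum of the other $f$'s meeting it at either chosen endpoint. The $f$'s other than $f_{12}$ sum to at most $\eta$. Using both endpoints of $\{1,2\}$ gives $f_{12}\leq\eta/2$. For any other pair, an endpoint outside $\{1,2\}$ gives $f_{ab}\leq\eta/2$. Thus
\begin{equation}
    \sum_{a<b}f_{ab}^2\leq\frac\eta2\cdot\frac{3\eta}2\leq\frac{3\Delta}{20}.
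    \label{eq:flows}
\end{equation}

Expand the $A_j$ in the Hermitian orthonormal basis $F_\alpha$ consisting of $E_{aa}$, $(E_{ab}+E_{ba})/\sqrt2$ and $i(E_{ab}-E_{ba})/\sqrt2$, with $a<b$. Then
\[
    N(Y)=\sum_{\alpha,\beta}J_{\alpha\beta}F_\alpha YF_\beta,
    \qquad J\geq0,
    \qquad \Tr J=\theta.
\]
The maps $Y\mapsto F_\alpha YF_\beta$ are orthonormal, and $N^*$ has coefficients $\overline{J_{\alpha\beta}}$. Hence $\|(N-N^*)/2\|_2^2=\sum_{\alpha,\beta}(\operatorname{Im}J_{\alpha\beta})^2$.

The $2\times2$ diagonal block of $J$ belonging to the pair $\{a,b\}$ has trace $w_{ab}$. Its off-diagonal entries have imaginary parts $\pm f_{ab}/2$. For all entries outside these blocks, use $|J_{\alpha\beta}|^2\leq J_{\alpha\alpha}J_{\beta\beta}$. Equations~\eqref{eq:schur}--\eqref{eq:flows} now give
\begin{equation}
    \sum_\nu y^2
    \leq\theta^2-\sum_{a<b}w_{ab}^2+\frac12\sum_{a<b}f_{ab}^2
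    \leq\frac{43}{40}\Delta.
    \label{eq:imaginary}
\end{equation}

\paragraph{Only the imaginary parts can add volume.}
Splitting each $A_j$ into Hermitian and anti-Hermitian parts gives
\[
    \frac{N+N^*}2=\sum_k\Ad_{H_k},
    \qquad H_k=H_k^\dagger,
    \qquad \sum_k\|H_k\|_2^2=\theta.
\]
The eigenvalues of $\Ad_H$ are products of eigenvalues of $H$, so the negative ones come in equal pairs. Let $c_1\geq c_2$ be the moduli of the two most negative pairs, taken as zero if absent. Then $c_1^2+c_2^2\leq\|H_+\|_2^2\|H_-\|_2^2\leq\|H\|_2^4/4$. Every three-dimensional compression of $\Ad_H$ consequently has trace at least $-(2c_1+c_2)\geq-\frac{\sqrt5}2\|H\|_2^2$.

For a nonreal eigenvalue $\nu$, apply this to the span of eigenvectors of $N$ for $-\mu$, $\nu$ and $\bar\nu$. Since $\theta\leq\sqrt5\mu$,
\[
    -\mu+2x\geq-\frac{\sqrt5}2\theta\geq-\frac52\mu,
    \qquad\text{so}\qquad
    x\geq-\frac34\mu>-1.
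\]
It follows that every $\nu$ satisfies
\begin{equation}
    (1+x)^2+y^2\leq\exp(2x+ey^2).
    \label{eq:scalar}
\end{equation}
There are three cases. For $x\geq-1/2$, the right side is at least $e^{2x}(1+ey^2)\geq(1+x)^2+y^2$. For $-1\leq x\leq-1/2$, the inequality $e^z\geq e^{-1}(2+z)$ bounds it below by $2(1+x)/e+y^2$, and $1+x<2/e$. For $x<-1$, the eigenvalue is real and at least $-\mu$, so $|1+x|\leq0.27<e^{-1.27}\leq e^x$.

By Eqs.~\eqref{eq:imaginary} and~\eqref{eq:scalar}, the product in Eq.~\eqref{eq:product} is at most $\exp(43e\Delta/80)$. Since $43e/80<3/2$, this proves Eq.~\eqref{eq:near}.

\paragraph{Locating the minimizer.}
Let $d\geq30$, and return to the minimizing map $\E$ of Sec.~\ref{sec:all}. In Eq.~\eqref{eq:factor}, choose the Kraus operator $K$ with the largest $|\det K|$. It is invertible by Eq.~\eqref{eq:apriori}. Stationarity along $(K+zK_j)/\sqrt{1+|z|^2}$, for complex $z$, gives $\Tr A_j=0$. The preceding estimates therefore apply to $N$. Define $\mu$ and $\theta=\Tr t$ as above, and put
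\[
    L=|\det K|^{-2}=\prod_a(1+t_a).
\]
Equations~\eqref{eq:twolevels}, \eqref{eq:factor} and~\eqref{eq:apriori} give
\begin{equation}
    V=L^{-d}\det(1+N),
    \qquad
    (1+\mu)^2\leq1+\theta+\mu^2\leq L<11.
    \label{eq:cost}
\end{equation}

We first narrow the range of $L$. In an eigenbasis of $t$, the Cauchy--Schwarz inequality gives $\|N^*(E_{ab})\|_2^2\leq t_at_b$. The diagonal matrix elements $n_{ab}=\Tr[E_{ba}N^*(E_{ab})]$ sum to zero, and $n_{aa}\geq0$. Thus $\sum_{a\neq b}\operatorname{Re}n_{ab}\leq0$. Hadamard's inequality for $1+N^*$ gives
\[
    |\det(1+N)|
    \leq\prod_a(1+t_a)\prod_{a\neq b}(1+2\operatorname{Re}n_{ab}+t_at_b)^{1/2}
    \leq L\exp\Big(\sum_{a<b}t_at_b\Big).
\]
The last sum is at most $L-1-\theta<L-3$. Hence $|V|\leq L^{1-d}e^{L-3}$, a decreasing function of $L$ for $L<11$. If $L\geq5.15$, Eq.~\eqref{eq:vd} would give
\[
    \frac{|V|}{v_d}<e^{3.15}(2d-1)\,(1.2875)^{1-d}.
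\]
The right side is below $0.91$ at $d=30$ and decreases thereafter, contradicting $|V|\geq v_d$. Therefore
\begin{equation}
    L<5.15,
    \qquad
    \mu<1.27,
    \qquad
    \theta<3.15.
    \label{eq:window}
\end{equation}

\paragraph{The exact minimum.}
Combining Eqs.~\eqref{eq:far}, \eqref{eq:near} and~\eqref{eq:cost}, we have $|V|\leq B(\theta)$, where
\begin{equation}
    B(h)=\frac{\mu^2-1}{(1+h+\mu^2)^d}\times
    \begin{cases}
        \exp\left(\frac32h^2-6\mu^2\right),&2\mu\leq h\leq\sqrt5\mu,\\[2pt]
        \exp\left(\frac12h^2-\mu^2\right),&h\geq\sqrt5\mu.
    \end{cases}
\end{equation}
The branches agree where they meet. On the first, $\ln B$ is convex. On the second, its derivative is $h-d/(1+h+\mu^2)$, which is negative for $h\leq\theta$ by Eq.~\eqref{eq:window}. It is therefore enough to examine $h=\sqrt5\mu$ and $h=2\mu$.

At the first point, put $z=\mu^2\in(1,1.62)$. Concavity of the logarithm gives $z-1\leq\frac43\ln z$ on this interval, so $e^{3z/2}\leq e^{3/2}z^2$. Also $1+\sqrt5\mu+\mu^2\geq(2+\sqrt5)\mu$. Using $(z-1)z^{-k}\leq1/[e(k-1)]$ with $k=d/2-2$, we obtain
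\[
    B(\sqrt5\mu)
    \leq\frac{e^{3/2}(z-1)z^{2-d/2}}{(2+\sqrt5)^d}
    \leq\frac{2e^{1/2}}{(d-6)(2+\sqrt5)^d}.
\]
By Eq.~\eqref{eq:vd},
\begin{equation}
    \frac{B(\sqrt5\mu)}{v_d}
    <e^{3/2}\,\frac{2d-1}{2d-12}\left(\frac4{2+\sqrt5}\right)^d<1.
\end{equation}
Indeed, the middle expression decreases with $d$, and at $d=30$ its logarithm is less than $1.5+0.207-1.720<0$.

At the second point,
\begin{equation}
    B(2\mu)=\frac{\mu-1}{(\mu+1)^{2d-1}}\leq v_d,
\end{equation}
where differentiation shows that equality holds only at $\mu=d/(d-1)$. Since $v_d\leq|V|\leq B(\theta)$, we conclude that
\begin{equation}
    V=-v_d,
    \qquad
    \theta=2\mu,
    \qquad
    \mu=\frac d{d-1}.
\end{equation}

\paragraph{The equality case.}
The conditions $\Tr t=2\mu$ and $t_1t_2\geq\mu^2$ force $t_1=t_2=\mu$, with all other $t_a$ zero. After local unitaries,
\[
    K=\diag(\sqrt{p_*},\sqrt{p_*},1,\dots,1),
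    \qquad p_*=\frac1{1+\mu}.
\]
By Eq.~\eqref{eq:unital}, the other Kraus operators are supported on the first two levels, and $N(I)=N^*(I)=\mu(E_{11}+E_{22})$. The eigenvector $X$ for $-\mu$ lies in the same block. It is traceless, because $-\mu\Tr X=\Tr N(X)=\mu\Tr X$.

Choose the basis of this block so that $X\propto E_{11}-E_{22}$. Then $N(E_{11})=\mu E_{22}$ and $N(E_{22})=\mu E_{11}$. Every $A_j$ is thus off-diagonal, and $N(E_{12})=\zeta E_{21}$ for some $\zeta\in\mathbb C$. It follows that
\[
    V=(1+\mu)^{-2d}(1-\mu^2)(1-|\zeta|^2)=-v_d(1-|\zeta|^2).
\]
Hence $\zeta=0$ and $\E=\E_{p_*}$. This completes the proof of the main result:
\begin{quote}
\emph{For every $d\geq30$, the signed correlation volumes of states on $\mathbb C^d\otimes\mathbb C^d$ fill exactly the interval $[-v_d,1]$. The value $-v_d$ is attained only by $\rho_*$ and its images under local unitaries.}
\end{quote}

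\section{Partial transposition and indivisible channels}

For qubits, $\rho_*$ has $T=\frac13\diag(1,-1,-1)$. A local rotation turns this into $\frac13I_3$, and partial transposition turns it into a Werner state on the separability boundary, up to local unitaries. These are the two appearances of $1/3$ noted in Ref.~\cite{filatov2026}. We can now see why they agree for qubits and what changes for $d>2$.

The partial transpose of the Schmidt state~\eqref{eq:schmidt} has one negative eigenvalue $-\sqrt{\lambda_a\lambda_b}$ for each pair $a<b$. Its eigenvector is the singlet $(\ket{ab}-\ket{ba})/\sqrt2$ \cite{vidal2002}. The least $s$ for which some noise makes the mixture~\eqref{eq:noisy} separable is twice the sum of the moduli of these eigenvalues \cite{vidal1999,steiner2003}. By Eq.~\eqref{eq:threshold}, the least $s$ that destroys the handedness is twice the smallest modulus:
\begin{equation}
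    s_{\rm sep}=2\sum_{a<b}\sqrt{\lambda_a\lambda_b},
    \qquad
    s_{\rm mirror}=2\min_{a<b}\sqrt{\lambda_a\lambda_b}.
\end{equation}
A qubit has only one pair of levels, so the thresholds coincide. In every higher dimension, the handedness can be lost while the state is still entangled.

The extremal state makes the difference vivid. Its overlap with the maximally entangled state is
\begin{equation}
    \bra{\Phi^+}\rho_*\ket{\Phi^+}
    =\left(\frac{d-2+2\sqrt{p_*}}d\right)^2
    >\left(1-\frac1d\right)^2.
\end{equation}
The partial transpose of $\ket{\Phi^+}\bra{\Phi^+}$ is the swap divided by $d$, so a state with positive partial transpose has overlap at most $1/d$. Thus $\rho_*$ is entangled for every $d\geq3$, and its overlap tends to one as $d$ grows. Reversed two-qubit states, by contrast, are always separable \cite{milne2014}.

Finally, Eq.~\eqref{eq:dictionary} identifies quantum channels with the states for which $\rho_B=I/d$. The whole family~\eqref{eq:candidate} is of this kind. Every $d$-level channel therefore has determinant greater than $-e^24^{-d}$. For $d\geq30$, channel determinants fill exactly $[-v_d,1]$, and $\E_{p_*}$ is the unique minimizer up to input and output unitaries. By the theorem of Wolf and Cirac quoted in the Introduction, this channel is indivisible. It has only three Kraus operators, however large $d$ is.

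\section{Conclusion}

The mirror of pure two-qubit entanglement has a counterpart for every pure two-qudit state of full Schmidt rank. Its handedness survives arbitrary noise up to a threshold set by the two weakest Schmidt levels. Beyond that threshold, positivity still imposes a balance. Correlations of the pure-state hand can fill unit volume, while correlations of the opposite hand occupy less than $e^24^{-d}$.

The proof explains this small size. Reversing one direction requires substantial noise on two levels, and that noise damps their coherences with all the other levels. For $d\geq30$, the best strategy is to disturb exactly two levels and leave the rest untouched.

The exact minimum for $3\leq d\leq29$ remains open. The state $\rho_*$ is a natural candidate there, but our estimates do not exclude a better one. For a qubit, and from thirty levels onward, the largest glove of the wrong hand is cut from the same pattern.

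\end{document}
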